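# A short proof of the K-theoretic Farrell–Jones conjecture for strongly transfer reducible groups and CAT(0)-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wegner's theorem that strongly transfer reducible groups satisfy the K-theoretic Farrell–Jones conjecture, in all degrees and with coefficients in any additive category. The proof needs no obstruction category, no continuous control and no stability theorem. We also prove the application to CAT(0)-groups, including the required long thin covers. Only general facts from K-theory, topology and metric geometry are quoted.

## 1. Introduction

Let $G$ be a group and $\mathcal F$ a nonempty family of subgroups, closed under conjugation and passage to subgroups. Let $\mathcal A$ be a small additive category with a strict $G$-action. The assembly map [DL, BR07] is

$$H^G_m(E_{\mathcal F}G;\mathbf K_{\mathcal A})\longrightarrow H^G_m(\mathrm{pt};\mathbf K_{\mathcal A}).\tag{1}$$

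We prove the following two theorems of Wegner [W]. Strong transfer reducibility is recalled in §7.

**Theorem A.** *If $G$ is strongly transfer reducible over $\mathcal F$, then (1) is bijective for all $m\in\mathbb Z$ and all $\mathcal A$.*

**Theorem B.** *Let $G$ act properly, cocompactly and isometrically on a finite-dimensional CAT(0)-space, and let $\mathcal F$ be the family of virtually cyclic subgroups. Then (1) is bijective for all $m\in\mathbb Z$ and all $\mathcal A$.*

### Previous proofs

Bartels, Lück and Reich treated hyperbolic groups [BLR1]. Bartels and Lück treated CAT(0)-groups in low degrees [BL1, BL2]. Wegner's proof of Theorem A imports four results from this line of work:

- the description of the fibre of (1) by an obstruction category [BLR1, Proposition 3.8];
- a stability theorem for that category [BLR1, Theorem 7.2];
- a controlled finiteness lemma [BL1, Lemma 8.4];
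- the Waldhausen categories and comparison results of [BLR1, §6] and [BR05, §8].

Later proofs cover A-theory [ELPUW] and, in the most general version, localising invariants with coefficients in left-exact $\infty$-categories [BKW]. The latter uses coarse homology theories, controlled CW-complexes and multiplicative structures on categories of controlled objects.

Theorem B also needs the flow estimates of [BL2] and the long thin covers of [BLR2, BL2]. Kasprowski and Rüping [KR] simplified the construction of these covers. Bartels [B] gave a version for coarse flow spaces.

### What is new

The theorems are not new, and we do not treat L-theory or the more general coefficients of [BKW]. What is new is the proof, which uses none of the results just listed.

1. **We change the coefficients instead of modelling the assembly map.** An elementary matrix construction $\mathcal A\to\mathcal A^+$ preserves the cofibre of (1), and iterating it kills the source (§4). This replaces the obstruction category.
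2. **Vanishing follows by relabelling.** A cover of dimension $N$ splits a controlled category into $N+1$ layers. Each layer dies, by an Eilenberg swindle, after one application of $+$ (§5). This replaces the stability theorem and the estimates for maps to nerves.
3. **The transfer is one explicit bimodule.** Its finiteness comes down to the comparison of simplicial and singular chains (§6). No auxiliary Waldhausen categories are needed.
4. **The CAT(0) geometry reduces to dimension zero.** We split the space of geodesics into invariant zero-dimensional subspaces. A greedy construction and a compactness argument then suffice (§8). There are no flow boxes, and periodic geodesics need no separate treatment.

Several ideas are borrowed. Transfers go back to Farrell and Jones. Working at all scales at once and using the diagonal comes from [BLR1]. The strictification in §7 and its filtration are Wegner's. Large balls and generalised geodesics come from [BL2]. The greedy packing argument is due to Sauer and Bartels, see [B, KR], and Proposition 6 is essentially a case of [B, Theorem 1.1]. The category $\mathcal A^+$ is a variant of Karoubi's cone. Its use is analogous to the approach of Meyer and Nest to the Baum–Connes conjecture [MN].

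## 2. Background

### K-theory

Let $K$ be non-connective K-theory of small additive categories. We use three standard facts [CP, S, Ke].

**(K1)** $K_*$ commutes with filtered colimits. Isomorphic functors induce the same map, and $(\Phi\oplus\Phi')_*=\Phi_*+\Phi'_*$. In particular $K_*$ vanishes on a *flasque* category, that is, one with an additive endofunctor $\Xi\cong\mathrm{id}\oplus\Xi$.

**(K2)** A Karoubi filtration $\mathcal V\subset\mathcal U$ gives a natural fibre sequence $K(\mathcal V)\to K(\mathcal U)\to K(\mathcal U/\mathcal V)$.

Here $\mathcal V$ is a full additive subcategory. Each $U\in\mathcal U$ has a directed system of splittings $U=V_r\oplus U_r$ with $V_r\in\mathcal V$, compatible with direct sums. Every morphism between $U$ and an object of $\mathcal V$, in either direction, must factor through some $V_r$. The quotient kills the morphisms that factor through $\mathcal V$.

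For the third fact, a *$\mathcal C$-module* is an additive functor $\mathcal C^{\mathrm{op}}\to\mathrm{Ab}$. We identify objects of $\mathcal C$ with the modules they represent. A complex of modules is *perfect* if, in the derived category, it is a retract of a bounded complex of objects of $\mathcal C$. For an additive functor $p\colon\mathcal C\to\mathcal C'$, restriction $p^*$ has a derived left adjoint $p_!$. On bounded complexes of objects, $p_!$ is just $p$.

**(K3)** (Derived Morita invariance.) An additive functor $\mathbb T$ from $\mathcal B$ to perfect complexes of $\mathcal C$-modules induces a map $\mathbb T_*\colon K_*(\mathcal B)\to K_*(\mathcal C)$. Let $\Delta\colon\mathcal B\to\mathcal C'$ be additive. If there is a natural chain map $\mathbb T(A)\to p^*\Delta A$ whose adjoint $p_!\mathbb T(A)\to\Delta A$ is invertible in the derived category, then $p_*\mathbb T_*=\Delta_*$.

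### Topology

For separable metrizable spaces we use the subspace, product and countable closed sum theorems for dimension, and the equality of covering and inductive dimension [E, Chapter 1]. We also use two further facts.

**(T1)** A compact, metrizable, locally contractible space of dimension $\le N$ is a retract of a finite simplicial complex of dimension $\le 2N+1$. Indeed, it embeds in $\mathbb R^{2N+1}$ [E, Chapter 1] and is a neighbourhood retract there [H, Theorem A.7].

**(T2)** A compact metric space has dimension $\le N$ if, for each $\varepsilon>0$, it maps continuously to a metric space of dimension $\le N$ with fibres of diameter $<\varepsilon$ [E, Chapter 1].

A metric space $X$ is *controlled $N$-dominated* [BL1] if, for each $\varepsilon>0$, the map $\mathrm{id}_X$ is homotopic, with tracks of diameter $\le\varepsilon$, to a map factoring through a finite CW-complex of dimension $\le N$. By (T1) we may use a finite simplicial complex of dimension $\le 2N+1$ instead.

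### Categories over a $G$-set

We write the action on $\mathcal A$ on the left, so $gA=A\cdot g^{-1}$ for a right action. For a $G$-set $Z$ define a category $\mathcal A\langle Z\rangle$. Its objects are finite families of pairs $(A,z)$ with $A\in\mathcal A$ and *position* $z\in Z$. Its morphisms are matrices with entries in

$$\mathrm{Hom}\big((A,z),(A',z')\big)=\bigoplus_{g\in G}\mathcal A(gA,A').$$

The composite of $\psi$ of degree $h$ with $\phi$ of degree $g$ is $\psi\circ h(\phi)$, of degree $hg$. We say that a nonzero component of degree $g$ in the displayed group *goes from $gz$ to $z'$*.

Let $\mathcal A*Z$ be the subcategory of morphisms all of whose nonzero components satisfy $gz=z'$. Up to equivalence this is the category of [BR07]. Thus $\mathbf K_{\mathcal A}(T)=K(\mathcal A*T)$ for orbits $T$. Put $\mathcal AG=\mathcal A*\mathrm{pt}$, so that the target of (1) is $K_m(\mathcal AG)$.

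Throughout, we put

$$I=\coprod_{F\in\mathcal F}G/F.$$

Every $G$-set with stabilisers in $\mathcal F$ has a $G$-map to $I$.

## 3. A criterion

A *scale* is a pair $\nu=(S,n)$, where $S\subset G$ is finite, symmetric and contains $e$, and $n\ge1$ is an integer. Write $|\nu|=n$. Scales form a directed set under the componentwise order.

A *$G$-space with core* is a $G$-space $M$ with a homotopy $H_t\colon M\to M$, $t\in[0,1]$, such that

$$H_1=\mathrm{id},\qquad H_tH_{t'}=H_{tt'}.$$

The homotopy need not be equivariant. Put $\rho=H_0$. We require the *core* $X=\rho(M)$ to be a compact contractible metric space. For $\nu=(S,n)$ put

$$M^\nu=\{H_{t_n}s_n\cdots H_{t_1}s_1x : x\in X,\ s_i\in S,\ t_i\in[0,1]\}.$$

These subspaces contain $X$, increase with $\nu$ and are preserved by each $H_t$. Moreover $sM^{(S,n)}\subset M^{(S,n+1)}$ for $s\in S$.

For $\delta\ge0$ let $Z(M,\nu,\delta)$ be the set $G\times X$ with the path metric $d$ of the graph whose edges are as follows:

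- **(E1)** $(g,x)\sim(g,x')$ if $d_X(x,x')\le\delta$;
- **(E2)** $(gs,\rho m)\sim(g,\rho(sm))$ if $s\in S$ and $m\in M^\nu$.

Infinite distances are allowed. The group acts isometrically through the first factor. We write $B_r(z)$ for closed balls.

**Theorem C.** *Suppose there is $N$ such that for every scale $\nu$ there are a $G$-space with core $M_\nu$ and a number $\delta_\nu>0$ with the following properties.*

- **(C1)** *The core $X_\nu$ is controlled $N$-dominated.*
- **(C2)** *On $Z_\nu=Z(M_\nu,\nu,\delta_\nu)$ there are $G$-maps $\lambda_0,\dots,\lambda_N\colon Z_\nu\to I$ such that on each ball of radius $|\nu|$ at least one $\lambda_j$ is constant.*

*Then (1) is bijective for all $m$ and all $\mathcal A$.*

We prove this in §§4–6. The maps $\lambda_j$ will come from covers.

**Lemma 1.** *Let $G$ act isometrically on $Z$. Let $(U_a)$ be subsets of $Z$, indexed by a $G$-set, with $gU_a=U_{ga}$. Suppose that:*

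1. *each point lies in $U_a$ for at most $N+1$ indices $a$;*
2. *each ball of radius $2(N+1)n$ lies in some $U_a$;*
3. *each nonempty set $\sigma$ of indices with $\bigcap_{a\in\sigma}U_a\ne\emptyset$ has its stabiliser in $\mathcal F$.*

*Then there are $G$-maps $\lambda_0,\dots,\lambda_N\colon Z\to I$ such that on each ball of radius $n$ one of them is constant.*

*Proof.* Put $\sigma_i(z)=\{a:B_{in}(z)\subset U_a\}$. The $N+2$ sets $\sigma_0(z)\supset\sigma_2(z)\supset\dots\supset\sigma_{2N+2}(z)$ each have between $1$ and $N+1$ elements. Hence $\sigma_{2j}(z)=\sigma_{2j+2}(z)$ for some $j\le N$. For $z'\in B_n(z)$ we have

$$\sigma_{2j+2}(z)\subset\sigma_{2j+1}(z')\subset\sigma_{2j}(z),$$

so $\sigma_{2j+1}$ is constant on $B_n(z)$. Let $\lambda_j$ be $\sigma_{2j+1}$ followed by a $G$-map from the set of all $\sigma$ as in condition 3 to $I$. ∎

## 4. Changing the coefficients

We define an additive category $\mathcal A^+$.

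- An object is a family $(A_k,i_k)$, indexed by a subset of $\mathbb N$, with $A_k\in\mathcal A$ and *labels* $i_k\in I\sqcup\{\bullet\}$. Only finitely many members may have the label $\bullet$.
- A morphism is a matrix over $\mathcal A$ with finitely many nonzero entries in each row and column. In total, only finitely many nonzero entries may join members with different labels.

The group acts on objects of $\mathcal A$, on matrix entries and on labels, fixing $\bullet$. There is an equivariant functor $\mathcal A\to\mathcal A^+$, $A\mapsto(A,\bullet)$. Put $\mathcal A^{(0)}=\mathcal A$ and $\mathcal A^{(k+1)}=(\mathcal A^{(k)})^+$.

Let $\mathcal A^\circ\subset\mathcal A^+$ be the subcategory in which all labels lie in $I$ and all nonzero entries preserve labels. Two observations drive the proof.

- In $\mathcal A^+$, changing finitely many labels gives an isomorphic object, via the identity matrix.
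- The category $\mathcal A^\circ$ is equivariantly flasque. The functor $\Xi$ takes the sum of countably many copies, using a fixed bijection $\mathbb N^2\cong\mathbb N$.

**Proposition 2.** *Suppose there is $k$ such that $K_*(\mathcal AG)\to K_*(\mathcal A^{(k)}G)$ is zero for every $\mathcal A$. Then (1) is bijective for all $m$ and all $\mathcal A$.*

*Proof.* Write $E=E_{\mathcal F}G$, and let $\mathrm{Wh}_*(\mathcal A)$ be the homotopy groups of the cofibre of the assembly map.

*Step 1: the map $\mathrm{Wh}_*(\mathcal A)\to\mathrm{Wh}_*(\mathcal A^+)$ is bijective.* Let a subscript $f$ denote the full subcategory of finite families. Consider the following square, which is natural in the orbit $T$:

$$\begin{array}{ccc}
\mathcal A^\circ_f*T&\longrightarrow&\mathcal A^\circ*T\\
\downarrow&&\downarrow\\
\mathcal A^+_f*T&\longrightarrow&\mathcal A^+*T.
\end{array}$$

Both rows are Karoubi filtrations, by splitting off finite subfamilies. Their quotients kill exactly the matrices with finitely many nonzero entries. So the induced functor between the quotients is an equivalence. By (K2), the square becomes a homotopy pushout in K-theory.

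The upper right corner is flasque. The functor from $\mathcal A*T$ to the lower left corner is an equivalence. It therefore suffices to show that the assembly map of the upper left corner is an equivalence.

This corner is naturally equivalent to $\mathcal A*(I\times T)$. By (K1), $K(\mathcal A*-)$ takes disjoint unions of $G$-sets to wedges. Hence the homology theory associated to this corner is $H^G_*(I\times-;\mathbf K_{\mathcal A})$: the two spectrum-valued functors preserve homotopy colimits and agree naturally on orbits. Its assembly map is induced by $I\times E\to I$. This is a $G$-homotopy equivalence, since $E$ is $F$-contractible for each $F\in\mathcal F$.

*Step 2: $\operatorname{colim}_k H^G_*(E;\mathbf K_{\mathcal A^{(k)}})=0$.* Let $T\subset I$ be an orbit. The functor $\mathcal A*T\to\mathcal A^+*T$ is isomorphic to the functor $(A,t)\mapsto((A,t),t)$, which labels each member by its position. That functor lands in the flasque category $\mathcal A^\circ*T$, so it is zero on $K_*$.

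The same holds for every $\mathcal A^{(k)}$. Thus the $G$-homology theory $\operatorname{colim}_k H^G_*(-;\mathbf K_{\mathcal A^{(k)}})$ vanishes on all orbits occurring in $E$, and hence on $E$.

The two steps and the long exact sequence give

$$\mathrm{Wh}_*(\mathcal A)\cong\operatorname{colim}_k\mathrm{Wh}_*(\mathcal A^{(k)})\cong\operatorname{colim}_kK_*(\mathcal A^{(k)}G).$$

The last group vanishes by hypothesis. ∎

## 5. Vanishing by relabelling

Let $Z=(Z_\nu)$ be a family of metric spaces with isometric $G$-actions, indexed by scales. Define an additive category $\mathcal C(Z;\mathcal A)$ as follows.

- An object is a family $P=(P_\nu)$ with $P_\nu\in\mathcal A\langle Z_\nu\rangle$.
- A morphism is a family $(\phi_\nu)$ of *bounded propagation*. This means that there is $r<\infty$, independent of $\nu$, such that each nonzero component goes between points at distance $\le r$.
- Two morphisms are identified if they agree for all large $\nu$.

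Forgetting positions and taking constant families give functors

$$\mathcal C(Z;\mathcal A)\xrightarrow{\ p\ }\mathcal C(\mathrm{pt};\mathcal A)\xleftarrow{\ \Delta\ }\mathcal AG,$$

both natural in $\mathcal A$. The middle category is equivalent to $\operatorname{colim}_\mu\prod_{\nu\ge\mu}\mathcal AG$. The diagonal into each product is split by a projection. By (K1),

$$\Delta_*\text{ is injective on }K_*.\tag{2}$$

**Proposition 3.** *If (C2) holds, then $K_*\mathcal C(Z;\mathcal A)\to K_*\mathcal C(Z;\mathcal A^{(N+1)})$ is zero.*

*Proof.* Let $Z^j_\nu$ be the set of all $z$ such that $\lambda_j$ is constant on $B_{|\nu|}(z)$. These $N+1$ sets are $G$-invariant and cover $Z_\nu$. Put $Z^{\le j}=Z^0\cup\dots\cup Z^j$.

Call an object $P$ *near* a family of subsets if there is $r$ such that, for all large $\nu$, the positions of $P_\nu$ lie within $r$ of the $\nu$-th subset. Let $\mathcal C_j(\mathcal A)$ be the full subcategory of objects near $Z^{\le j}$. Then $\mathcal C_{-1}(\mathcal A)\simeq0$ and $\mathcal C_N(\mathcal A)=\mathcal C(Z;\mathcal A)$.

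Each inclusion $\mathcal C_{j-1}(\mathcal A)\subset\mathcal C_j(\mathcal A)$ is a Karoubi filtration: split off the members within distance $r$ of $Z^{\le j-1}$. Let $\mathcal Q_j(\mathcal A)$ be the quotient. It is equivalent to its full subcategory of objects near $Z^j$. We claim that

$$K_*\mathcal Q_j(\mathcal A)\to K_*\mathcal Q_j(\mathcal A^+)\text{ is zero.}\tag{3}$$

For an object $P$ near $Z^j$, define $\Phi(P)$ by replacing each member $(A,z)$ with $((A,\lambda_j(z)),z)$.

Consider a morphism between two objects near $Z^j$. There is $r$ such that, for large $\nu$, whenever a nonzero component goes from $gz$ to $z'$, both points lie in one ball of radius $r$ centred in $Z^j_\nu$. Once $|\nu|\ge r$, this gives

$$g\lambda_j(z)=\lambda_j(gz)=\lambda_j(z').$$

So the morphism preserves the new labels for large $\nu$. Thus $\Phi$ is a functor with values in $\mathcal C_j(\mathcal A^\circ)$.

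If such a morphism factors through $\mathcal C_{j-1}(\mathcal A)$, it factors through a subfamily of its target that is near $Z^{\le j-1}$. That subfamily is also near $Z^j$. Hence $\Phi$ descends to a functor into $\mathcal Q_j(\mathcal A^\circ)$.

This last category is flasque, because the swindle on $\mathcal A^\circ$ changes neither positions nor propagation. In $\mathcal Q_j(\mathcal A^+)$, identity matrices give a natural isomorphism between $\Phi(P)$ and the image of $P$. This proves (3).

By (3) and (K2), the image of $K_*\mathcal C_j(\mathcal A)$ in $K_*\mathcal C_j(\mathcal A^+)$ comes from $K_*\mathcal C_{j-1}(\mathcal A^+)$. Apply this for $j=N,\dots,0$, with coefficients $\mathcal A^{(N-j)}$. ∎

## 6. The transfer

A *space over $Z$* is a family $V=(V_\nu)$ of topological spaces with maps of sets $f\colon V_\nu\to Z_\nu$. A *bounded map* $u\colon V\to V'$ is a family of continuous maps such that $d(fu(v),f(v))$ is bounded independently of $v$ and $\nu$. Bounded homotopies are defined using $V\times[0,1]$ with $f(v,t)=f(v)$.

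Write $V_\nu(z,r)=f^{-1}B_r(z)$, and let $C_*$ denote singular chains. For $A\in\mathcal A$ and $P\in\mathcal C(Z;\mathcal A)$ put

$$\mathbb T_Z(A,V)(P)=\operatorname*{colim}_{r,\,\mu}\ \prod_{\nu\ge\mu}\ \bigoplus_{(A',z)\in P_\nu}\ \bigoplus_{g\in G}\mathcal A(gA',A)\otimes C_*\big(V_\nu(gz,r)\big).\tag{4}$$

A morphism $P'\to P$ acts on the first tensor factor by precomposition, using the composition law of $\mathcal AG$. It leaves the chain unchanged. This increases $r$ by at most the propagation of the morphism. So $\mathbb T_Z(A,V)$ is a complex of $\mathcal C(Z;\mathcal A)$-modules.

Bounded maps induce chain maps. Bounded homotopies induce chain homotopies, by the usual prism operator. The inclusions $V_\nu(gz,r)\subset V_\nu$ give a map $\mathbb T_Z(A,V)\to p^*\mathbb T_{\mathrm{pt}}(A,V)$. Its adjoint

$$\theta_V\colon p_!\mathbb T_Z(A,V)\to\mathbb T_{\mathrm{pt}}(A,V)$$

is natural in $V$.

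**Lemma 4.** *Let $\Sigma$ be a space over $Z$ consisting of finite simplicial complexes of uniformly bounded dimension. Suppose that the $f$-images of all closed simplices have diameter at most some $c<\infty$. If $V$ is a retract of $\Sigma$ up to bounded homotopy, then $\mathbb T_Z(A,V)$ is perfect and $\theta_V$ is invertible.*

*Proof.* Both conclusions pass to retracts, so let $V=\Sigma$. Let $\Sigma_\nu[z,r]$ be the largest subcomplex contained in $\Sigma_\nu(z,r)$. Since $\Sigma_\nu(z,r)\subset\Sigma_\nu[z,r+c]$, we may use these subcomplexes in (4).

Order the vertices of each $\Sigma_\nu$. On every subcomplex, the inclusion of simplicial chains in singular chains is a chain homotopy equivalence. It remains so after tensoring with an abelian group. Sums, products and filtered colimits of abelian groups are exact. So, up to quasi-isomorphism, we may use simplicial chains in (4).

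In degree $q$, the resulting module is exactly the one represented by the object $Q_q$ with

$$(Q_q)_\nu=\big((A,f(v_\sigma))\big)_\sigma.$$

Here $\sigma$ runs through the $q$-simplices of $\Sigma_\nu$, and $v_\sigma$ is the first vertex of $\sigma$. The dimension bound makes $Q_*$ a bounded complex, so $\mathbb T_Z(A,\Sigma)$ is perfect. The same computation over $\mathrm{pt}$ identifies $\theta_\Sigma$ with the identity of $pQ_*$. ∎

**Proposition 5.** *For the spaces $Z_\nu$ of Theorem C there is a homomorphism $\mathbb T_*\colon K_*(\mathcal AG)\to K_*\mathcal C(Z;\mathcal A)$ with $p_*\mathbb T_*=\Delta_*$.*

*Proof.* Regard $X=(X_\nu)_\nu$, and $M^\alpha=(M^\alpha_\nu)_\nu$ for each fixed scale $\alpha$, as spaces over $Z$ via $f(m)=(e,\rho m)$. Define

$$\mathbb T(A)=\operatorname*{colim}_\alpha\mathbb T_Z(A,M^\alpha).$$

*Perfectness.* Since $\rho H_t=\rho$, each inclusion $X\subset M^\alpha$ is a bounded homotopy equivalence. So $\mathbb T_Z(A,X)\to\mathbb T(A)$ is a quasi-isomorphism.

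By (C1) there are finite simplicial complexes $\Sigma_\nu$ of dimension $\le2N+1$, maps $i\colon X_\nu\to\Sigma_\nu$ and $q\colon\Sigma_\nu\to X_\nu$, and homotopies $qi\simeq\mathrm{id}$ with tracks of diameter $\le\delta_\nu$. Subdivide $\Sigma_\nu$ until the $q$-images of its simplices have diameter $\le\delta_\nu$. Regard $\Sigma$ as a space over $Z$ via $fq$.

By (E1), these maps and homotopies are bounded, and Lemma 4 applies with $c=1$. Thus $\mathbb T(A)$ is perfect and $\theta_X$ is invertible.

*Functoriality.* Let a morphism $\phi\colon hA_1\to A_2$ of degree $h$ act by

$$\psi\otimes\sigma\longmapsto(\phi\circ h\psi)\otimes h\sigma,$$

from the summand $g$ of (4) to the summand $hg$. To see that this is well defined, enlarge $\alpha=(S,k)$ so that $h\in S$. For $\nu\ge\alpha$ and $m\in M_\nu^\alpha$, (E2) gives $d(f(hm),hf(m))\le1$. Therefore

$$h\,M_\nu^{(S,k)}(gz,r)\subset M_\nu^{(S,k+1)}(hgz,r+1).$$

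The formula commutes with the differential and with the module structure. It respects composition because $G$ acts strictly on $M_\nu$. Extending by direct sums, we obtain an additive functor $\mathbb T$ on $\mathcal AG$.

*Forgetting positions.* The augmentation of singular chains gives a chain map $\mathbb T(A)\to p^*\Delta A$, natural on $\mathcal AG$. Its adjoint is identified with

$$p_!\mathbb T_Z(A,X)\xrightarrow{\ \theta_X\ }\mathbb T_{\mathrm{pt}}(A,X)\longrightarrow\Delta A.$$

The second map is a quasi-isomorphism because each $X_\nu$ is contractible. Now apply (K3). ∎

**Proof of Theorem C.** Let $x\in K_*(\mathcal AG)$, and let a prime denote the change of coefficients to $\mathcal A^{(N+1)}$. Propositions 5 and 3 give

$$\Delta_*(x')=(p_*\mathbb T_*x)'=p_*\big((\mathbb T_*x)'\big)=0.$$

So $x'=0$ by (2), and Proposition 2 finishes the proof. ∎

## 7. Strongly transfer reducible groups

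We recall the definitions of [W]. Let $\Omega=\coprod_{j\ge0}(G\times[0,1])^j\times G$ be the space of words $(g_j,t_j,\dots,t_1,g_0)$. A *strong homotopy action* on $X$ is a continuous map $\Psi\colon\Omega\times X\to X$ satisfying:

- (i) $\Psi(\dots,g,0,h,\dots)=\Psi(\dots,g,\Psi(h,\dots))$;
- (ii) $\Psi(\dots,g,1,h,\dots)=\Psi(\dots,gh,\dots)$;
- (iii) $\Psi(e,t,g,\dots)=\Psi(g,\dots)$;
- (iv) $\Psi(\dots,t,e,t',\dots)=\Psi(\dots,tt',\dots)$;
- (v) $\Psi(\dots,t,e,x)=\Psi(\dots,x)$;
- (vi) $\Psi(e,x)=x$.

Consider words $v,w$ with $k+1$ group letters each. Suppose that all these letters lie in $S$, as do the product $a$ of the letters of $v$ and the product $b$ of those of $w$. If $\Psi(v,x)=\Psi(w,y)$ and $ga^{-1}=hb^{-1}$, we say that an *$(S,k)$-step* joins $(g,x)$ and $(h,y)$.

The group $G$ is *strongly transfer reducible over $\mathcal F$* if there is $N$ with the following property. For each finite symmetric $S\ni e$ and all $k,l\in\mathbb N$, there are a compact contractible controlled $N$-dominated metric space $X$, a strong homotopy action on $X$, and a $G$-invariant open cover $\mathcal U$ of $G\times X$ such that:

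- each $U\in\mathcal U$ has its stabiliser in $\mathcal F$, and $gU\cap U\ne\emptyset$ implies $gU=U$;
- each point lies in at most $N+1$ members of $\mathcal U$;
- for each point, some member contains everything reachable from it in at most $l$ $(S,k)$-steps.

**Proof of Theorem A.** Fix $\nu=(S,n)$ and put $L=2(N+1)n$. Let $S'$ be the set of products of $n+1$ elements of $S$. Choose $X,\Psi,\mathcal U$ for $S'$, $k=n$ and $l=2L$.

*The $G$-space.* Give $\mathrm{map}(\Omega,X)$ the compact-open topology, and put

$$(gm)(w)=m(wg),\qquad(H_tm)(w)=m(w,t,e).$$

Here $wg$ is $w$ with its last letter multiplied on the right by $g$. The first formula is a left action. The second is continuous in $(t,m)$ because $\Omega$ is locally compact.

Let $M$ be the subspace of all maps $[t,v,x]=\Psi(-,t,v,x)$. By (ii), (iv) and (i),

$$g[t,v,x]=[1,(g,t,v),x],\qquad H_{t'}[t,v,x]=[t't,v,x],\qquad[0,v,x]=\Psi(-,\Psi(v,x)).$$

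By (vi), the map $x\mapsto\Psi(-,x)$ is a homeomorphism onto $H_0M$, with inverse given by evaluation at $e$. So $M$ is a $G$-space with core $X$, and (C1) holds. By (iii) we have $\rho m=m(e)$. Unwinding the definitions gives

$$\rho(g_jH_{t_j}\cdots H_{t_1}g_0x)=\Psi(g_j,t_j,\dots,t_1,g_0,x).\tag{5}$$

*The cover.* Let $m=H_{t_n}s_n\cdots H_{t_1}s_1x\in M^\nu$ and $s\in S$. By (5), the point $(gss_n\cdots s_1,x)$ is joined by one $(S',n)$-step to each of $(gs,\rho m)$ and $(g,\rho(sm))$. For these steps take $v=(e,t_n,s_n,\dots,t_1,s_1)$ and $v=(s,t_n,s_n,\dots,t_1,s_1)$ respectively, and $w=(e,1,\dots,1,e)$. Hence each $L$-ball of $Z(M,\nu,0)$ lies in a member of $\mathcal U$.

The same holds in $Z(M,\nu,\delta)$ for some $\delta>0$. Otherwise, by equivariance, there are points $(e,x_i)$ whose $L$-balls for $\delta=1/i$ lie in no member. Pass to a subsequence with $x_i\to x$. Choose $U\in\mathcal U$ containing the $L$-ball about $(e,x)$ for $\delta=0$.

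For each $i$ choose a path of length $\le L$, for $\delta=1/i$, from $(e,x_i)$ to a point outside $U$. Along a subsequence, the lengths, edge types and group elements of these paths are constant, and all their parameters in $X$ and $[0,1]$ converge. The limit is a path for $\delta=0$ from $(e,x)$ to a point outside the open set $U$. This is a contradiction.

Finally, suppose $g$ stabilises a nonempty set $\sigma\subset\mathcal U$ whose members have a common point. For $U\in\sigma$ we get $gU\cap U\ne\emptyset$, so $gU=U$. Thus the stabiliser of $\sigma$ lies in $\mathcal F$. Lemma 1 gives (C2), and Theorem C applies. ∎

## 8. CAT(0)-groups

Let $G$ act on $Y$ as in Theorem B. We use the following basic facts [BH, I.8.4, II.1, II.2]. The space $Y$ is proper. Geodesic segments are unique and depend continuously on their endpoints. The distance between two linearly parametrised segments is a convex function. Nearest-point projection to a closed convex set is well defined and 1-Lipschitz.

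Fix $o\in Y$ and put $|g|=d(o,go)$. The sets $\{g:|g|\le r\}$ are finite. Choose $D$ and a function $\gamma\colon Y\to G$ with $d(\gamma(y)o,y)\le D$ for all $y$.

### The space of geodesics

Let $\mathcal L$ be the $G$-set of oriented geodesics in $Y$: points, closed segments, closed rays and lines. A *parametrisation* of $\ell\in\mathcal L$ is a continuous map $\mathbb R\to Y$ that carries a closed interval containing $0$ isometrically onto $\ell$, preserving orientation, and is locally constant elsewhere.

Exactly one parametrisation sends $0$ to the point of $\ell$ nearest to $o$. We identify $\ell$ with it, and give $\mathcal L$ the topology of locally uniform convergence. This is separable and metrizable. We need four properties.

**(L1)** *The set $\mathcal L_r=\{\ell:d(o,\ell)\le r\}$ is compact.* This follows from the Arzelà–Ascoli theorem.

**(L2)** *If some parametrisations of $\ell_i$ converge locally uniformly to one of $\ell$, then $\ell_i\to\ell$.* Indeed, the parameters of the points nearest to $o$ are bounded. Each of their accumulation points is the parameter of the unique nearest point of $\ell$. In particular, $G$ acts on $\mathcal L$ by homeomorphisms.

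**(L3)** *Stabilisers are virtually cyclic.* The stabiliser of $\ell$ acts properly on $\ell$ by translations.

**(L4)** *$\mathcal L$ is a union of $2\dim Y+1$ invariant subspaces of dimension $\le0$.*

To prove (L4), note that the pair $(\ell(-k),\ell(k))\in Y\times Y$ determines $\ell$ on $[-k,k]$. So $\dim\mathcal L_r\le2\dim Y$ by (T2), and $\dim\mathcal L\le2\dim Y$ by the sum theorem.

Now take any invariant subspace of dimension $\le k$. Choose a countable base for it whose members have boundaries of dimension $\le k-1$, and add all their translates. The union of the boundaries is invariant, and has dimension $\le k-1$ by the sum theorem. Its complement has a base of clopen sets. Induction on $k$ proves (L4).

**Proposition 6.** *For each $\beta\ge10(D+1)$ there are a $G$-set $\Lambda$ with virtually cyclic stabilisers and open sets $W_a\subset\mathcal L$, $a\in\Lambda$, such that:*

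1. *each $\ell$ lies in $W_a$ for at most $5(2\dim Y+1)$ indices $a$;*
2. *for each $\ell\in\mathcal L_D$ there is $a$ with $h\ell\in W_{ha}$ for all $|h|\le\beta$.*

*Proof.* We first work in one invariant zero-dimensional subspace $\mathcal Z$, and obtain multiplicity at most $5$.

Each $\ell\in\mathcal L_D$ has an open neighbourhood $V\subset\mathcal L_{D+1}$ such that $gV\cap V=\emptyset$ whenever $|g|\le\beta$ and $g\ell\ne\ell$. Cover $\mathcal L_D$ by finitely many of these, $V_1,\dots,V_q$. Let $F_1,\dots,F_q$ be the stabilisers of the corresponding geodesics.

Since $\mathcal Z$ is zero-dimensional, its open cover by $\mathcal Z\setminus\mathcal L_D$ and the sets $V_i\cap\mathcal Z$ has a clopen shrinking. So there are clopen subsets $O_i\subset V_i$ of $\mathcal Z$ covering $\mathcal Z\cap\mathcal L_D$. Define clopen subsets of $\mathcal Z$ recursively by

$$O_i'=O_i\setminus\bigcup_{j<i}\ \bigcup_{|g|\le\beta}gO_j'.$$

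Call $(g,i)$ a *marker* of $\ell$ if $\ell\in gO_i'$. In that case $d(go,\ell)\le D+1$. The *label* of the marker is $gF_i\in\coprod_iG/F_i$. The construction has two consequences.

- Each $\ell\in\mathcal Z\cap\mathcal L_D$ has a marker with $|g|\le\beta$.
- Two markers $(g,i)$ and $(h,j)$ of $\ell$ with $d(go,ho)\le\beta$ have the same label. Indeed, $O_i'$ meets $g^{-1}hO_j'$. This forces $i=j$, and then $g^{-1}h\in F_i$.

Let $W_a\subset\mathcal Z$ consist of the geodesics that have a marker $(g,i)$ with label $a$ and $|g|\le2\beta$. This set is open in $\mathcal Z$. If $(g,i)$ is a marker of $\ell$, then $(hg,i)$ is a marker of $h\ell$. This gives property 2 for $\ell\in\mathcal Z\cap\mathcal L_D$.

To bound the multiplicity, take markers of $\ell$ with distinct labels and $|g|\le2\beta$, and project the points $go$ to $\ell$. The projections lie in an interval of length $4\beta$. Their mutual distances exceed $\beta-2(D+1)\ge4\beta/5$. So there are at most five of them.

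Now fix a metric on $\mathcal L$, with $\mathrm{dist}(\ell,\emptyset)=\infty$, and enlarge $W_a$ to the open set

$$\{\ell\in\mathcal L:\mathrm{dist}(\ell,W_a)<\mathrm{dist}(\ell,\mathcal Z\setminus W_a)\}.$$

If $\ell$ lay in six enlarged sets, a point of $\mathcal Z$ at almost minimal distance from $\ell$ would lie in the six original sets. So the multiplicity remains at most $5$.

Finally, take the disjoint union of these indexed families over the subspaces in (L4). ∎

### Proof of Theorem B

Put $N+1=10(2\dim Y+1)$. Fix $\nu=(S,n)$, and put $L=2(N+1)n$ and $s_0=\max_{s\in S}|s|$.

For an integer $R\ge1$ take $M=Y$, with core $X=B_R(o)$. Let $H_t$ fix $X$ and send $y\notin X$ to the point of $[o,y]$ at distance $R+t(d(o,y)-R)$ from $o$. The ball $X$ is compact, contractible and locally contractible. So (C1) follows from (T1). We show that $Z_R=Z(M,\nu,1/R)$ satisfies (C2) for large $R$.

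*The edges.* To $z=(g,x)\in Z_R$ associate the points $b(z)=go$ and $y(z)=gx$ of $Y$. Along an edge (E1), $b$ is fixed and $y$ moves by at most $1/R$.

For an edge (E2), put $q=gsm$. At either end of the edge, $y$ is the point of $[b,q]$ at distance $\min(R,d(b,q))$ from $b$. Since $M^\nu\subset B_{R+ns_0}(o)$, we have $d(y,q)\le(n+1)s_0$ at both ends.

Hence along any edge $b$ and $y$ move by at most $c=2(n+1)s_0+1$, which does not depend on $R$. Apply Proposition 6 with $\beta=Lc+10(D+1)$.

*The cover.* We assign to $z$ a geodesic $\ell(z)$ and a point $u(z)$ on it, in two equivariant ways:

- *inner:* $\ell(z)=\{y\}$ and $u(z)=y$;
- *outer:* $\ell(z)=[b,y]$, and $u(z)$ is its point at distance $d(b,y)/\sqrt R$ from $y$.

In either case put $\kappa(z)=g\,\gamma(g^{-1}u(z))$ for $z=(g,x)$. Then $\kappa\colon Z_R\to G$ is equivariant and $d(\kappa(z)o,u(z))\le D$. Define

$$U_a=\{z\in Z_R:\kappa(z)^{-1}\ell(z)\in W_{\kappa(z)^{-1}a}\}.$$

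Then $gU_a=U_{ga}$. The inner and outer sets together form a family indexed by $\Lambda\sqcup\Lambda$, of multiplicity at most $N+1$. A finite nonempty set of indices has virtually cyclic stabiliser. By Lemma 1, it remains to prove the following.

**Claim.** *For large $R$, each $L$-ball of $Z_R$ lies in an inner or an outer $U_a$.*

Suppose not, and choose counterexamples with centres $z_i\in Z_{R_i}$ and $R_i\to\infty$. After passing to a subsequence, the numbers $R_i-d(b(z_i),y(z_i))$ either tend to infinity or stay bounded. Use the inner assignment in the first case and the outer one in the second.

Translate so that $\kappa(z_i)=e$. By (L1) we may assume $\ell(z_i)\to\ell\in\mathcal L_D$. Choose $a$ for $\ell$ as in Proposition 6, and choose $z_i'\in B_L(z_i)\setminus U_a$.

Convexity gives $d(u(z_i),u(z_i'))\le Lc$, so $|\kappa(z_i')|\le Lc+2D\le\beta$. We may therefore assume that $h=\kappa(z_i')^{-1}$ is independent of $i$. It suffices to show that

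$$\ell(z_i')\to\ell.\tag{6}$$

Indeed, $h\ell$ lies in the open set $W_{ha}$. So (6) gives $z_i'\in U_a$ for large $i$, a contradiction.

To prove (6), join $z_i$ to $z_i'$ by a path of at most $L$ edges.

*Inner case.* For large $i$ we have $d(b,y)<R_i$ at every vertex of the path. So $y=q$ at both ends of each edge (E2), and only edges (E1) move $y$. Hence $d(y(z_i),y(z_i'))\le L/R_i$, which gives (6).

*Outer case.* Write $R=R_i$; all implied constants are independent of $i$. Every segment $[b,y]$ along the path has length $R+O(1)$. The point $u(z_i)$ is within $D$ of $o$, and at distance $\sqrt R+o(1)$ from $y(z_i)$. So $\ell$ is a line. Compare the segments $[b,y]$ and $[b',y']$ at the two ends of an edge.

For (E1), convexity shows that their points at equal distance from $y$ and $y'$ are at most $2/R$ apart.

For (E2), they arise from $[b,q]$ and $[b',q]$ by removing terminal pieces of length at most $c$. By convexity, the points a fraction $\theta$ of the way from $q$ to $b$ and from $q$ to $b'$ are at most $\theta c$ apart. Their distances from $q$ also differ by at most $\theta c$. So the points of $[b,q]$ and $[b',q]$ at equal distance $t\le3\sqrt R$ from $q$ are $O(R^{-1/2})$ apart.

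In both cases, consider the part of $[b,y]$ at distance between $\sqrt R/2$ and $2\sqrt R$ from $y$. On this part the two oriented segments, measured from $y$ and $y'$, agree up to a parameter shift $O(1)$ and an error $O(R^{-1/2})$.

Sum these errors over the at most $L$ edges. We obtain parametrisations of $\ell(z_i)$ and $\ell(z_i')$ that differ by $O(R^{-1/2})$ on the interval of radius $\sqrt R/4$ about $u(z_i)$. Now (L2) gives (6).

This proves the claim, and Theorem C gives Theorem B. ∎
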